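\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\me}{\mathbf{e}}
\newcommand{\e}{\varepsilon}
\newcommand{\kA}{\mathcal{A}}
\newcommand{\kE}{\mathcal{E}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[A short proof of divergence of non-random fluctuation]
{A short proof that the non-random fluctuation diverges in Euclidean
first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nakajima proved that the non-random fluctuation of Euclidean first-passage
percolation diverges in every dimension $d\geq2$, at a rate expressed through
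the variance of the passage time. We give a short proof of his theorem. It
yields the stronger lower bound $c\log|x|$ and needs neither an upper bound on
the variance nor a tail estimate for passage times. If the bound failed, an
optimal path would visit each of two small balls lying side by side across its
direction of travel, and the triangle inequality rules this out.
\end{abstract}

\maketitle

\section{Introduction}

In first-passage percolation (FPP), the mean passage time between two distant
points is asymptotically linear, and by subadditivity it lies above its linear
approximation. This note is about the size of the gap. We refer to \cite{ADH}
for a survey of the subject.

We work with the Euclidean model of Howard and Newman \cite{HN97}. Fix $d\geq2$
and $\alpha>1$, and let $\Xi\subset\R^d$ be a Poisson point process of unit
intensity. Write $D(x)$ for the point of $\Xi$ nearest to $x\in\R^d$ in the
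Euclidean norm $|\cdot|$, with a fixed rule for ties. A path is a finite
sequence $\gamma=(x_0,\dots,x_k)$ of points of $\Xi$, called its vertices. Put
\[
\T(\gamma)=\sum_{i=1}^k|x_i-x_{i-1}|^\alpha,\qquad
\T(x,y)=\inf_{\gamma:D(x)\to D(y)}\T(\gamma),
\]
where $\gamma$ ranges over the paths from $D(x)$ to $D(y)$. Then $\T$ is a
random pseudometric on $\R^d$ whose law is invariant under translations and
rotations. A single jump gives
\begin{equation}\label{jump}
\T(x,y)\leq|D(x)-D(y)|^\alpha .
\end{equation}
The law of $|D(x)-x|$ does not depend on $x$ and has all moments. Hence
$\T(x,y)$ has all moments, and $M=\sup_{|x|\leq1}\E\T(0,x)$ is finite.

We take only two facts about the model from the literature. First, almost
surely, the infimum defining $\T(x,y)$ is attained by a unique self-avoiding
path, the \emph{optimal path} $\Gamma(x,y)$ \cite[Proposition~1.1]{HN01}.
Second, by Kingman's subadditive ergodic theorem and the invariance of $\T$,
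there is a \emph{time constant} $\g$ such that
\begin{equation}\label{kingman}
\E\T(x,y)\geq\g|x-y|\quad\text{for all }x,y,\qquad
\lim_{|x-y|\to\infty}\E\left|\frac{\T(x,y)}{|x-y|}-\g\right|=0,
\end{equation}
and $\g>0$ by \cite[Theorem~1]{HN97}.

\subsection{Main results}
Let $\me_1,\dots,\me_d$ be the standard basis of $\R^d$, and set
\[
h(t)=\E\T(0,t\me_1)-\g t,\qquad \psi(t)=\Var\T(0,t\me_1),\qquad
\phi(t)=\sqrt{t/\psi(t)}.
\]
The function $h$ is the \emph{non-random fluctuation}. By \eqref{kingman},
$0\leq h(t)=o(t)$.

\begin{thm}\label{main}
There are $c,c'>0$, depending only on $d$ and $\alpha$, such that for all
$x\in\R^d$ with $|x|\geq1$,
\[
\E\T(0,x)-\g|x|\ \geq\ c'\log(2|x|)\ \geq\ c\log\phi(|x|).
\]
A fortiori, the same lower bounds hold for $\E\bigl|\T(0,x)-\g|x|\bigr|$.
\end{thm}

The lower bound $c\log\phi(|x|)$ is the main theorem of Nakajima
\cite[Theorem~1.1]{N20}. Together with the estimate $\psi(t)\leq Ct/\log t$ of
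Bernstein, Damron and Greenwood \cite{BDG}, it gives divergence at rate
$\log\log|x|$. We obtain the rate $\log|x|$ directly. The variance appears only
in the comparison of the two bounds, which needs the elementary fact
\begin{equation}\label{var}
\inf_{t\geq1}\psi(t)>0.
\end{equation}
This fact is also used in \cite{N20}. We give a separate proof in the Appendix.

\subsection{Related works}
Upper bounds on the non-random fluctuation go back to Kesten \cite{Kes93} and
Alexander \cite{Alex97}. For recent multi-scale work on rotationally invariant
models, see \cite{BSS} in the plane and \cite{AB} for upper bounds in all
dimensions. Divergence was first proved by Nakajima, on the lattice in
\cite{N19} and for the present model in \cite{N20}.

Three ideas below are his. The function $h$ bounds the mean cost of forcing a
path through the midpoint \cite{N19}. The midpoint can be moved sideways by
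$\sqrt n$, on a trip of length of order $n$, at bounded mean cost \cite{N20}.
A row of closely spaced points saves an amount of time proportional to its
length, at a price in probability that is exponential in its length \cite{N20}.

In \cite{N20} the row is created by the resampling method of van den Berg and
Kesten \cite{BK93}, so that one candidate midpoint becomes better than all the
others. This requires locating the entrance and exit of an optimal path,
bounding its jumps, bounding passage times from below uniformly in a ball, and
checking that the competing midpoints gain nothing. The last step is where the
variance enters. We need none of these steps. We add one straight row at a
\emph{random} position, which hardly changes the law of $\Xi$, and in the new
configuration we only bound from above the time of one explicit path.

Perturbations that are small in total variation are the basis of Chatterjee's
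lower bounds on random fluctuations \cite{Cha19}, and the second moment
computation in Lemma~\ref{plant} is standard in detection problems; see
\cite{ABDL}. Our outline also resembles that of Ha{\ss}ler \cite{Has}, who
obtained the bound $c\sqrt{\log|x|}$ for a class of planar lattice models. He
combines a change of measure with a theorem of Dembin, Elboim and Peled, by
which the optimal path avoids a box around the midpoint. Here the elementary
Proposition~\ref{notboth} takes the place of that theorem.

\subsection{Notation and terminology}
\begin{itemize}
\item $\B(x,r)$ is the closed Euclidean ball with center $x$ and radius $r$.
A path \emph{visits} a set if one of its vertices lies in the set.
\item $\sharp A$ is the cardinality of $A$, and $\lfloor t\rfloor$ is the
integer part of $t$.
\item The \emph{excess} of a sequence $x_0,\dots,x_k\in\R^d$ is
\[
\Delta(x_0,\dots,x_k)=\sum_{i=1}^k\T(x_{i-1},x_i)-\T(x_0,x_k)\ \geq\ 0.
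\]
\item $n$ is a large real number, not necessarily an integer.
\end{itemize}

\section{Proof of the main theorem}

We start by bounding the excess of a sequence that is almost parallel to
$\me_1$.

\begin{prop}\label{excess}
Let $x_0,\dots,x_k\in\R^d$ and $t_i=(x_i-x_{i-1})\cdot\me_1$. If $t_i\geq0$ and
$|x_i-x_{i-1}|\leq t_i+1$ for every $i$, then
\[
\E\Delta(x_0,\dots,x_k)\leq\sum_{i=1}^k\bigl(h(t_i)+M\bigr).
\]
\end{prop}

\begin{proof}
Since $t_i\leq|x_i-x_{i-1}|\leq t_i+1$, invariance and the triangle inequality
give
\[
\E\T(x_{i-1},x_i)=\E\T(0,|x_i-x_{i-1}|\me_1)\leq\g t_i+h(t_i)+M.
\]
Sum over $i$ and subtract $\E\T(x_0,x_k)\geq\g|x_k-x_0|\geq\g\sum_it_i$.
\end{proof}

Since $\alpha>1$ and $\g>0$, we can fix $\e\in(0,1)$, and then $\theta>0$, with
\begin{equation}\label{const}
(2\sqrt d\,\e)^\alpha\leq\frac{\g\e}{2},\qquad
\theta\log(1+\e^{-d})<\frac1{4\alpha}.
\end{equation}
Set
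\[
N=\lfloor n^{1/(4\alpha)}\rfloor,\quad m=\lfloor\theta\log n\rfloor,\quad
\ell=\e m,\quad a=-n\me_1,\quad b=(n+\ell)\me_1,
\]
and let $\kA_y$ be the event that $\Gamma(a,b)$ visits $\B(y,N)$. The theorem
comes from the conflict between the next two statements.

\begin{prop}\label{each}
Along any sequence $n\to\infty$ on which $h(n)=o(\log n)$,
\[
\P(\kA_0)\to1\qquad\text{and}\qquad\P(\kA_{\sqrt n\,\me_2})\to1.
\]
\end{prop}

\begin{prop}\label{notboth}
Along any sequence $n\to\infty$ on which $h(n)=o(\sqrt n)$,
\[
\P(\kA_0\cap\kA_{\sqrt n\,\me_2})\to0.
\]
\end{prop}

We deduce the theorem first and prove the two propositions afterwards.

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{each} and \ref{notboth}, there is no sequence $n\to\infty$
on which $h(n)=o(\log n)$. So there are $c_0>0$ and an integer $k\geq2$ such
that $h(t)\geq c_0\log t$ for all real $t\geq k$. The triangle inequality gives
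$h(kt)\leq kh(t)$, and therefore
\[
h(t)\geq\frac{h(kt)}k\geq\frac{c_0}k\log(2t)\qquad\text{for all }t\geq1.
\]
As $\E\T(0,x)-\g|x|=h(|x|)$, this is the first inequality. The second follows
from \eqref{var}, which gives $\log\phi(t)\leq\frac12\log t+C\leq C'\log(2t)$
for $t\geq1$, with constants $C,C'>0$.
\end{proof}

For Proposition~\ref{each} we use the fact that a few extra points cannot be
detected when there are many places where they could have been put.

\begin{lem}\label{plant}
Let $Q_{ij}$, for $1\leq i\leq m$ and $1\leq j\leq N$, be disjoint cubes of
volume $\lambda$. Independently of $\Xi$, choose $J$ uniformly in
$\{1,\dots,N\}$ and then independent uniform points $p_i\in Q_{iJ}$. Put
$\widetilde\Xi=\Xi\cup\{p_1,\dots,p_m\}$. Then the law of $\widetilde\Xi$ is
absolutely continuous with respect to that of $\Xi$, and for every measurable
set $A$ of configurations,
\[
|\P(\widetilde\Xi\in A)-\P(\Xi\in A)|\leq\sqrt{(1+\lambda^{-1})^m/N}.
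\]
\end{lem}

\begin{proof}
The counts $K_{ij}=\sharp(\Xi\cap Q_{ij})$ are independent Poisson variables of
mean $\lambda$. Given the counts, the points are independent and uniform in
their cubes. Since $\P(K_{ij}+1=k)=(k/\lambda)\P(K_{ij}=k)$, adding a uniform
point to $Q_{ij}$ multiplies the law by the density $K_{ij}/\lambda$. Thus the
law of $\widetilde\Xi$ has density
\[
f=\frac1N\sum_{j=1}^N\prod_{i=1}^m\frac{K_{ij}}{\lambda}
\]
with respect to that of $\Xi$. The $N$ products are independent, with mean $1$
and second moment $(1+\lambda^{-1})^m$. Hence
$(\E|f-1|)^2\leq\Var f\leq(1+\lambda^{-1})^m/N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{each}]
Let $y=0$ or $y=\sqrt n\,\me_2$. We add a row of points inside $\B(y,N)$ and
show that the new optimal path uses it. Apply Lemma~\ref{plant} to the cubes
\[
Q_{ij}=y+\e\bigl((i-1)\me_1+j\me_2+[0,1)^d\bigr),
\]
which lie in $\B(y,N)$ for large $n$, because $\e<1$ and $m=o(N)$. By
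\eqref{const}, $(1+\e^{-d})^m/N\to0$. It therefore suffices to prove that, with
probability tending to one, the optimal path from $a$ to $b$ for
$\widetilde\Xi$ contains one of $p_1,\dots,p_m$. Below, $D$, $\Gamma$, $\Delta$
and $\T(\cdot,\cdot)$ always refer to the original process $\Xi$.

The chosen row of cubes runs from $u=y+\e J\me_2$, a corner of $Q_{1J}$, to
$v=u+\ell\me_1$, a corner of $Q_{mJ}$. Let $\pi$ be the path in $\widetilde\Xi$
that follows $\Gamma(a,u)$, then $p_1,\dots,p_m$, then $\Gamma(v,b)$. We have
$|p_{i+1}-p_i|\leq2\sqrt d\,\e$, so by \eqref{const} the jumps within the row
cost at most $\g\ell/2$ in total. The two jumps onto and off the row cost at
most
\[
R=\bigl(|D(u)-u|+\sqrt d\bigr)^\alpha+\bigl(|D(v)-v|+\sqrt d\bigr)^\alpha.
\]
Thus $\T(\pi)\leq\T(a,u)+\T(v,b)+\g\ell/2+R$, that is,
\begin{equation}\label{gain}
\T(a,b)-\T(\pi)\geq\T(u,v)-\frac{\g\ell}2-R-\Delta(a,u,v,b).
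\end{equation}

The points $u,v$ are independent of $\Xi$. Hence $\E R$ is a finite constant,
and $\T(u,v)/\ell\to\g$ in $L^1$ by \eqref{kingman}. Moreover $u\cdot\me_1=0$
and $|u|^2\leq2n$ for large $n$, so $|u-a|=|b-v|\leq n+1$.
Proposition~\ref{excess}, applied for each value of $J$, gives
\[
\E\Delta(a,u,v,b)\leq2h(n)+h(\ell)+3M=o(\ell),
\]
since $\ell\sim\e\theta\log n$. So the right side of \eqref{gain}, divided by
$\ell$, converges in $L^1$ to $\g/2>0$. With probability tending to one, $\pi$
is therefore strictly faster than every path in $\Xi$ from $D(a)$ to $D(b)$.

The added points are at distance at least $n$ from $a$ and $b$. So, again with
probability tending to one, $D(a)$ and $D(b)$ are also the points of
$\widetilde\Xi$ nearest to $a$ and $b$. When both events occur, the optimal
path for $\widetilde\Xi$ must contain an added point.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{notboth}]
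Let $(y,z)$ be either ordering of the two points $0$ and $\sqrt n\,\me_2$. Let
$\kE$ be the event that $\Gamma(a,b)$ has a vertex $p\in\B(y,N)$ and a later
vertex $q\in\B(z,N)$. The balls are disjoint for large $n$, so it suffices to
show that $\P(\kE)\to0$. Put $w=z+\sqrt n\,\me_1$. The point is that, on $\kE$,
a trip from $a$ to $w$ through $z$ may as well pass through $y$, and then it
makes a wasteful right-angle turn at $z$.

On $\kE$ we have $|D(y)-y|\leq|p-y|\leq N$, so \eqref{jump} gives
$\T(p,y)\leq\rho$, where $\rho=(2N)^\alpha=O(n^{1/4})$. Likewise
$\T(q,z)\leq\rho$. Since subpaths of an optimal path are optimal,
\[
\T(a,y)+\T(y,z)\leq\T(a,p)+\T(p,q)+3\rho=\T(a,q)+3\rho\leq\T(a,z)+4\rho.
\]
Combining this with $\T(a,w)\leq\T(a,y)+\T(y,w)$, we get
\begin{equation}\label{turn}
\Delta(y,z,w)\leq\Delta(a,z,w)+4\rho\qquad\text{on }\kE.
\end{equation}
Now $|y-z|=|z-w|=\sqrt n$ and $|y-w|=\sqrt{2n}$, so by \eqref{kingman},
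$\Delta(y,z,w)/\sqrt n$ converges in $L^1$ to $(2-\sqrt2)\g>0$. On the other
hand, $|z-a|\leq n+1$, so Proposition~\ref{excess} gives
\[
\E\Delta(a,z,w)+4\rho\leq h(n)+h(\sqrt n)+2M+4\rho=o(\sqrt n).
\]
Hence the inequality in \eqref{turn} holds with probability tending to zero,
and $\P(\kE)\to0$.
\end{proof}

\section{Appendix}

\subsection{Proof of \eqref{var}}
We show that moving the first vertex of the path already produces a positive
variance. Let $x=t\me_1$ with $t\geq1$, let $r=1/12$, and put
$\eta=\Xi\setminus\B(0,4r)$. Let $\mathcal G$ be the event that $\B(0,4r)$
contains exactly one point $U$ of $\Xi$ and that $\B(x,4r)$ contains at least
one. These balls are disjoint, so $\P(\mathcal G)$ is positive and does not
depend on $t$. On $\mathcal G$ we have $D(0)=U$ and $D(x)\in\eta$, and hence
\[
\T(0,x)=F(U),\qquad
F(u)=\min_{q\in\eta}\bigl(|u-q|^\alpha+\T_\eta(q,x)\bigr),
\]
where $\T_\eta$ is the passage time for the configuration $\eta$. The minimum
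is attained because $\eta$ is locally finite.

Condition on $\mathcal G$ and $\eta$. Then $U$ is uniform in $\B(0,4r)$. Let
$U'$ be an independent copy of it. With probability $4^{-d}$ we have
$|U|\leq r$. In that case let $q$ attain the minimum in $F(U)$, so that
$|q-U|>3r$, and let $w$ be the point of the segment from $U$ to $q$ at distance
$2r$ from $U$. The ball $\B(w,r)$ lies in $\B(0,4r)$, so it contains $U'$ with
probability $4^{-d}$. When it does, $|U'-q|\leq|U-q|-r$, and since $\alpha>1$,
\[
F(U)-F(U')\geq|U-q|^\alpha-|U'-q|^\alpha\geq r^\alpha.
\]
The conditional variance of $F(U)$ is half the conditional mean of
$(F(U)-F(U'))^2$, so it is at least $\frac12\,16^{-d}r^{2\alpha}$. By the law
of total variance, $\psi(t)\geq\frac12\,16^{-d}r^{2\alpha}\,\P(\mathcal G)$.
\qed

\end{document}
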